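# Regularity and Jordan Decomposition in Total Positivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the conjugacy classes that meet each cell of the totally nonnegative monoid of a split real reductive group. In particular, every element of this monoid is regular in a Levi subgroup, which proves a conjecture of Lusztig in full. We also settle the Jordan decomposition conjecture of He and Lusztig, and answer a question of Chen and Xie on positive characteristic.

## 1. Introduction

Fix a pinned connected reductive complex group $G$, split over $\mathbb R$. Lusztig's totally nonnegative monoid $G_{\ge0}$ is a disjoint union of cells $G(w_1,w_2)$, where $w_1,w_2$ run over the Weyl group [L94]. We ask which conjugacy classes meet a given cell. Write $g=g_sg_u$ for the Jordan decomposition. The closest earlier results are these.

- Lusztig proved that $Z_G(g_s)$ is a Levi subgroup for $g\in G_{\ge0}$. He conjectured that $g_u$ is regular in a Levi subgroup of $Z_G(g_s)$ [L19, §§9.1–9.2].
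- He and Lusztig found the cells that consist of regular elements [HL, Theorem 2.1]. They also conjectured a totally nonnegative Jordan decomposition [HL, Conjecture 3.1] and proved it in special cases.
- Chen and Xie proved Lusztig's conjecture for unipotent $g$ [CX]. They argue type by type, and find the Levi subgroup by an algorithm that is verified by computer in type $E$.

Our main theorem removes the hypothesis that $g$ is unipotent.

**Theorem.** *Let $J_1,J_2$ be the supports of $w_1,w_2$. The conjugacy classes that meet $G(w_1,w_2)$ depend only on $J_1$ and $J_2$. They are the classes of the elements $tu$, where $t\in T_{>0}$ satisfies $\alpha_i(t)>1$ for $i\in J_1\cap J_2$, and $u$ is regular unipotent in a Levi subgroup of $Z_G(t)$ determined by $(J_1,J_2,t)$. One formula gives this Levi subgroup in all types (Theorem 3.4).*

This proves Lusztig's conjecture. The regularity theorem of [CX] is the case $t=1$. We prove two further results.

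- Part (1) of the He–Lusztig conjecture is true. Part (2) predicts an equality of two cones. One inclusion always holds, but equality fails in $GL_4$ (Theorem 6.1 and Example 6.5).
- Chen and Xie ask whether their theorem holds in characteristic $p$ [CX, Remark 3.6]. It fails exactly when $p=2$ and the Dynkin diagram contains $B_2$ or $D_6$, or $p=3$ and it contains $G_2$ (Theorem 7.1).

In Section 4 we obtain the formula for unipotent elements by maximizing a quadratic function on a cone in the coroot lattice. This does not use the case analysis of [CX]. From the classification it needs only the shapes of the Dynkin diagrams and the positions of the minuscule nodes. Section 5 treats a general element by gluing two regular elements. Sections 6 and 7 contain the two further results.

## 2. Preliminaries

We fix notation and state the results that we use.

### 2.1. Total positivity

Let $(T,B^\pm,x_i,y_i;\,i\in I)$ be the pinning, with root system $\Phi$, simple roots $\alpha_i$, Chevalley generators $e_i,f_i$ and Weyl group $W$. The elements $\dot s_i=x_i(-1)y_i(1)x_i(-1)$ define representatives $\dot w$. For $J\subseteq I$ we have the standard subgroups $P_J^\pm$, $L_J$, $U_J^\pm=U^\pm\cap L_J$ and $W_J$, the subsystem $\Phi_J$, and the longest element $w_J$. Let $W^J$ be the set of minimal representatives of $W/W_J$. We write $U_P$ for the unipotent radical of $P$, and $x\cdot P=xPx^{-1}$.

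For a reduced word $(i_1,\dots,i_n)$ of $w$, put $U^+(w)=x_{i_1}(\mathbb R_{>0})\cdots x_{i_n}(\mathbb R_{>0})$. Define $U^-(w)$ likewise with the $y_i$. Let $T_{>0}$ be the identity component of $T(\mathbb R)$. The cells of $G_{\geq 0}$ are
$$G(w_1,w_2)=U^+(w_1)T_{>0}U^-(w_2)=U^-(w_2)T_{>0}U^+(w_1).$$

**Proposition 2.1** ([HL, Theorem 2.1, Lemma 2.2, proof of Lemma 2.5]). *Let $g\in G(w_1,w_2)$.*

1. *If $w_1$ or $w_2$ has support $I$, then $g$ is regular.*
2. *If both have support $I$, then $g$ is regular semisimple. Moreover $m^{-1}gm\in tU^+$ for some $m\in U^-(w_I)$ and some $t\in T_{>0}$ with all $\alpha_i(t)>1$.*
3. *If $g\in tU^+(w_1)$ with $t\in T_{>0}$, and $\alpha_i(t)<1$ for some $i\in\operatorname{supp}(w_1)$, then $y_i(-a)gy_i(a)\in s_i(t)U^+(w_1)$ for some $a>0$.*

The next two results are needed only in Section 6. The totally nonnegative flag variety $\mathcal B_{\ge0}$ is the closure of $U^-(w_I)\cdot B^+$. It is stable under $G_{\ge0}$.

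Let $v\le w$, and let $\mathbf w=(i_1,\dots,i_n)$ be a reduced word of $w$. Define a set $G_{v,\mathbf w}$ of products $\gamma_1\cdots\gamma_n$ by descending recursion from $v_n=v$. If $v_ks_{i_k}<v_k$, put $v_{k-1}=v_ks_{i_k}$ and $\gamma_k=\dot s_{i_k}$. Otherwise put $v_{k-1}=v_k$ and let $\gamma_k$ range over $y_{i_k}(\mathbb R_{>0})$.

**Proposition 2.2** ([MR, Theorem 11.3]). *The map $\gamma\mapsto\gamma\cdot B^+$ is a bijection from $G_{v,\mathbf w}$ onto*
$$\mathcal B_{v,w}:=\mathcal B_{\ge0}\cap (B^-\dot v\cdot B^+)\cap (B^+\dot w\cdot B^+).$$

If $w=av$ and $\mathbf w$ ends with a reduced word of $v$, then $G_{v,\mathbf w}=U^-(a)\dot v$.

Given a highest weight vector $\xi$ of a fundamental representation, let $\phi_w(\xi')$ be the coefficient of $\xi$ in $\dot w^{-1}\xi'$.

**Proposition 2.3** ([FZ, Theorem 3.1]). *Let $G$ be semisimple and simply connected. Then $g\in G_{\ge0}$ if and only if $\phi_w(g\dot w'\xi)\ge0$ for all $w,w'\in W$ and all fundamental representations.*

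### 2.2. Regular elements

An element $g$ is regular if and only if $g_u$ is regular in $Z_G(g_s)^\circ$. A unipotent element is regular if and only if it lies in just one Borel subgroup [St]. Let $\mathcal C_J$ be the $G$-class of the regular unipotent elements of $L_J$.

**Lemma 2.4** ([CX, Lemma 3.1 and Remark 3.6]). *Let $J_1\cap J_2=\emptyset$. In any characteristic, the products $u_1u_2$, with $u_1\in U^+_{J_1}$ regular in $L_{J_1}$ and $u_2\in U^-_{J_2}$ regular in $L_{J_2}$, all belong to one unipotent class $\mathcal C_{(J_1,J_2)}$.*

### 2.3. Nilpotent orbits

Let $\mathfrak g$ be simple, with Killing form $(\,,)$. For nilpotent $X$, let $h(X)\in\mathfrak t$ be the dominant conjugate of the neutral element of an $\mathfrak{sl}_2$-triple through $X$. It lies in the coroot lattice and determines the orbit of $X$ [CM]. The following fact is standard.

**Lemma 2.5.** *If $X'$ lies in the closure of the orbit of $X$ and $|h(X')|\ge|h(X)|$, then $X'$ is conjugate to $X$.*

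*Proof.* Put $h=h(X)$ and $h'=h(X')$. On the simple module $V_\lambda$, the largest $n$ with $X^n\ne0$ is $\langle\lambda,h\rangle$. Hence $\langle\lambda,h-h'\rangle\ge0$ for all dominant $\lambda$, and so $(h',h-h')\ge0$. Therefore $|h|^2\ge|h'|^2+|h-h'|^2$, which forces $h=h'$. ∎

## 3. Main result

We state the formula first for unipotent cells and then for all cells.

### 3.1. Optimal subsets

Fix a $W$-invariant inner product on the real span of the coroots. For $J\subseteq I$, let $h_J$ be the sum of the positive coroots of $\Phi_J$, and put $N(J)=|h_J|^2$.

**Definition 3.1.** Let $J_1,J_2\subseteq I$ be disjoint. A subset $J\subseteq J_1\cup J_2$ is *separated* if no node of $J\cap J_1$ is adjacent to a node of $J\cap J_2$. It is *optimal* if it maximizes $N$ among the separated subsets.

Optimality can be tested on each simple factor, so it does not depend on the inner product.

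The products in Lemma 2.4 are dense in $U_{J_1}^+U_{J_2}^-$. If $J$ is separated, this group contains a regular unipotent element of $L_J$. Thus, in any characteristic,
$$\mathcal C_J\subseteq\overline{\mathcal C_{(J_1,J_2)}}\qquad\text{for every separated }J.\tag{3.1}$$

**Theorem 3.2.** *Over $\mathbb C$, we have $\mathcal C_{(J_1,J_2)}=\mathcal C_J$ for every optimal $J$.*

This is a formula for the *fusion map* of [CX, Definition 3.7].

**Example 3.3.** We use Bourbaki's numbering. In $E_8$, take $J_1=\{1,2,3,4\}$ and $J_2=\{5,6,7,8\}$. The maximal separated subsets have types $A_4+A_3$ and $A_2+A_1+A_4$. Up to a common factor, a component $A_n$ contributes $\binom{n+2}{3}$ to $N$. The totals are $30$ and $25$, so the class is $A_4+A_3$. This agrees with [CX, Lemma 7.1].

### 3.2. The torus parameter

Now let $w_1,w_2$ be arbitrary, with supports $J_1,J_2$. Put
$$K=J_1\cap J_2,\qquad T(K)=\{t\in T_{>0}\mid \alpha_i(t)>1\text{ for all }i\in K\},$$
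$$V_1=U_{P_K^+}\cap L_{J_1},\qquad V_2=U_{P_K^-}\cap L_{J_2}.$$
A positive combination of a root of $V_1$ and a root of $V_2$ has coefficients of both signs. So $V_1$ and $V_2$ commute, and $G(w_1,w_2)$ lies in the group
$$R=L_K\ltimes(V_1\times V_2).$$

Let $\pi_0:R\to L_K$ and $\pi_a:R\to L_KV_a$, for $a=1,2$, be the projections. They are restrictions of the projections used in [HL, §2.4]. Each acts on $g\in G(w_1,w_2)$ by deleting some factors $x_i(\cdot)$ or $y_i(\cdot)$. Hence the elements $g_a=\pi_a(g)$, for $a=0,1,2$, lie in cells with supports $(K,K)$, $(J_1,K)$ and $(K,J_2)$ respectively. By Proposition 2.1(2), $g_0$ is $L_K$-conjugate to a unique element
$$\tau(g)\in T(K).$$

For $t\in T(K)$, the Levi subgroup $Z_G(t)$ has root system $\Phi_t=\{\alpha\mid\alpha(t)=1\}$. Let $I_t$ be the base of $\Phi_t\cap\Phi^+$, and put $J_a(t)=I_t\cap\Phi_{J_a}$. If a sum of positive roots lies in the span of $\Phi_{J_a}$, so does each summand. Thus $J_a(t)$ is a base of $\Phi_t\cap\Phi_{J_a}$. Since $\Phi_t\cap\Phi_K=\emptyset$, the sets $J_1(t)$ and $J_2(t)$ are disjoint.

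**Theorem 3.4.**

1. *Let $g\in G(w_1,w_2)$ and $t=\tau(g)$. Let $J\subseteq I_t$ be optimal for $(J_1(t),J_2(t))$. Then $g$ is conjugate to $tu$, where $u$ is regular unipotent in the standard Levi subgroup of $Z_G(t)$ attached to $J$.*
2. *The map $\tau:G(w_1,w_2)\to T(K)$ is surjective.*

**Corollary 3.5.** *A conjugacy class meets $G_{\ge0}$ if and only if it contains an element $tu$ with $t\in T_{>0}$ and $u$ regular unipotent in a Levi subgroup of $Z_G(t)$. The class of any regular element of $T_{>0}$ meets every cell.*

*Proof.* Necessity is Theorem 3.4(1). Conversely, after conjugating $tu$, we may take $t$ dominant and the Levi subgroup equal to some $L_J$. The class then contains $t\prod_{j\in J}x_j(1)\in G_{\ge0}$. The last assertion follows from Theorem 3.4 applied to a dominant regular $t$. ∎

The last assertion was conjectured in [HL, §2.11], where it is proved for the open cell.

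## 4. Unipotent cells

In this section we prove Theorem 3.2. We may assume that $G$ is almost simple and simply connected, and we use the Killing form.

Put $\epsilon_i=1$ for $i\in J_1$ and $\epsilon_i=-1$ for $i\in J_2$. Choose $\zeta\in\mathfrak t_{\mathbb R}$ with $\langle\alpha_i,\zeta\rangle=2\epsilon_i$ for $i\in J_1\cup J_2$. Define
$$X=\sum_{i\in J_1}e_i+\sum_{i\in J_2}f_i,\qquad \Lambda=\sum_{i\in J_1\cup J_2}\mathbb Z_{\ge0}\,\epsilon_i\alpha_i^\vee,\qquad Q(c)=2(\zeta,c)-(c,c).$$
The two sums in $X$ commute, so $\exp X\in\mathcal C_{(J_1,J_2)}$.

### 4.1. A bound for the neutral element

The next lemma is in the spirit of Kempf's theory of optimal cocharacters [Ke].

**Lemma 4.1.** *There is $c\in\Lambda$ with $Q(c)=|h(X)|^2$.*

*Proof.* Put $h=h(X)$ and $n=|h|^2$. The weight $\lambda=(h,\cdot)=\sum_{\alpha\in\Phi}\langle\alpha,h\rangle\alpha$ is dominant and integral. Let $X'$ be a conjugate of $X$ lying in a triple with neutral element $h$.

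All weights of $V_\lambda$ have length at most $|\lambda|$. By the Cauchy–Schwarz inequality, the eigenvalues of $h$ on $V_\lambda$ lie in $[-n,n]$, and $\pm n$ occurs only on the weight $\pm\lambda$. By $\mathfrak{sl}_2$-theory,
$$(X')^n=\xi\otimes\xi^*\ne0\quad\text{in }V_\lambda\otimes V_\lambda^*,$$
where $\xi$ and $\xi^*$ both have weight $\lambda$. Both are highest weight vectors, since $|\lambda+\alpha|>|\lambda|$ for $\alpha>0$. By the Bruhat decomposition, $X^n$ therefore has a nonzero component of weight $2w\lambda$ for some $w\in W$.

Expanding $X^n$ into monomials gives
$$2w\lambda=\sum n_i\epsilon_i\alpha_i,\qquad n_i\ge0,\quad\sum n_i=n.$$
So $c=wh$ lies in the real cone spanned by $\Lambda$. It also lies in the coroot lattice, hence in $\Lambda$. Finally $(\zeta,c)=\langle w\lambda,\zeta\rangle=n=(c,c)$, so $Q(c)=n$. ∎

### 4.2. Maximizing $Q$

**Lemma 4.2.** *The maximum of $Q$ on $\Lambda$ is attained at a point with separated support.*

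*Proof.* Choose a maximizer $c$ whose support is as small as possible. Suppose that a connected component $D$ of its support meets both $J_1$ and $J_2$. The function $Q$ is additive on orthogonal vectors. So we may replace $I$ by $D$, and $c,\zeta$ by their orthogonal projections. Now the diagram is connected, both signs occur, and *every maximizer has full support*.

*Step 1.* Put $\eta=\zeta-c$. This is an integral coweight, and $Q(c)=|\zeta|^2-|\eta|^2$. Since $c\pm\alpha_i^\vee\in\Lambda$, we have $|\eta\mp\alpha_i^\vee|\ge|\eta|$. This says that $|\langle\alpha_i,\eta\rangle|\le1$. Hence
$$\zeta-s_i\eta=c+\langle\alpha_i,\eta\rangle\alpha_i^\vee$$
lies in $\Lambda$ and is again a maximizer.

By induction, $\zeta-w\eta$ is a maximizer for every $w\in W$, and $|\langle\alpha,\eta\rangle|\le1$ for every root $\alpha$. So either $\eta=0$, or $W\eta$ contains a minuscule fundamental coweight $\omega_m^\vee$. In the second case it also contains $w_I\omega_m^\vee=-\omega_{m^*}^\vee$, and $m^*$ is minuscule too.

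*Step 2.* Remove an edge joining $J_1$ to $J_2$. One of the two resulting pieces is a simply laced path that was attached at one end. Walk from its free end until the sign changes, and renumber the visited nodes as $1,\dots,k+1$. Then $1,\dots,k$ form a diagram $A_k$ and have the same sign. The only edge leaving this set joins $k$ to $k+1$, which has the other sign. In type $A_n$ we can start from either end, so we arrange $k\le n/2$. Changing all signs if necessary, assume $\epsilon_1=1$.

We claim that $\eta$ can be chosen in its orbit so that
$$\langle\alpha_1,\eta\rangle=\delta,\qquad\langle\alpha_i,\eta\rangle=0\quad(2\le i\le k),$$
where either $\delta=0$, or $\delta=1$, $\eta=\omega_1^\vee$ and $-\eta\in W\eta$. We get $\delta=0$ if $\eta=0$ or if one of $m,m^*$ lies outside $\{1,\dots,k\}$. This covers type $A_n$, where $m+m^*=n+1$. In the other types every minuscule node is a leaf. So the only remaining case is $m=m^*=1$, which gives the second alternative.

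*Step 3.* For this $\eta$, write $c=\zeta-\eta=\sum c_i\alpha_i^\vee$. Put
$$z_0=0,\qquad z_i=c_i\ \ (1\le i\le k),\qquad z_{k+1}=|\langle\alpha_k,\alpha_{k+1}^\vee\rangle|\,c_{k+1}.$$
These are integers with $z_k>0>z_{k+1}$. For $1\le i\le k$ we have $2z_i-z_{i-1}-z_{i+1}=2-\langle\alpha_i,\eta\rangle$. Therefore
$$z_i=i(z_1+1-i)+\delta(i-1)\qquad(1\le i\le k+1).$$
From $z_k>0$ we get $z_1\ge k-\delta$, and then $z_{k+1}\ge-\delta$.

If $\delta=0$, this is a contradiction. If $\delta=1$, it gives $c_{k+1}=-1$. But $\zeta+\eta=c+2\omega_1^\vee$ is also a maximizer, and $\omega_1^\vee$ is a strictly positive combination of the simple coroots. The coefficient of $\alpha_{k+1}^\vee$ in this maximizer is then a negative integer greater than $-1$, which is impossible. ∎

*Proof of Theorem 3.2.* Let $c$ be a maximizer with separated support $J'$. The orthogonal projection of $\zeta$ to the span of the coroots of $J'$ is $\zeta'=h_{J'\cap J_1}-h_{J'\cap J_2}$, and $|\zeta'|^2=N(J')$. For optimal $J$, Lemma 4.1 gives
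$$|h(X)|^2\le Q(c)=|\zeta'|^2-|\zeta'-c|^2\le N(J')\le N(J).$$
A regular nilpotent element $X_J$ of $\operatorname{Lie}L_J$ has $|h(X_J)|^2=N(J)$. By (3.1) it lies in the closure of the orbit of $X$. Now apply Lemma 2.5. ∎

## 5. Arbitrary cells

In this section we prove Theorem 3.4, using the notation of §3.2.

*Proof of (1).* The element $g_0$ is semisimple, so $\pi_0(g_s)=g_0$ and $\pi_0(g_u)=1$. The semisimple elements of $g_0V_1V_2$ are conjugate under the unipotent group $V_1V_2$. Hence
$$g_s=(\nu_1\nu_2)\,g_0\,(\nu_1\nu_2)^{-1}\quad\text{for some }\nu_a\in V_a.\tag{5.1}$$
It follows that $g$ is $R$-conjugate to $tu_1u_2$, where $u_a\in V_a$ commutes with $t$.

Apply $\pi_a$, for $a=1,2$. We find that $tu_a$ is $L_{J_a}$-conjugate to $g_a$, which is regular in $L_{J_a}$ by Proposition 2.1(1). So $u_a$ is regular in $Z_{L_{J_a}}(t)$. This group is the standard Levi subgroup of $Z_G(t)$ attached to $J_a(t)$. Since $u_1\in U^+$ and $u_2\in U^-$, the product $u_1u_2$ lies in the class $\mathcal C_{(J_1(t),J_2(t))}$ of $Z_G(t)$. Apply Theorem 3.2 to $Z_G(t)$. ∎

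*Proof of (2).* Let $t\in T(K)$. As $t$ is regular in $L_K$, the conjugation map
$$L_K(\mathbb R)/T(\mathbb R)\times T_{>0}\to L_K(\mathbb R)$$
is a local diffeomorphism at $(1,t)$. So there is a smooth map $\sigma$ from a neighborhood of $t$ in $L_K(\mathbb R)$ to $T(K)$ such that $\sigma(l)$ is $L_K$-conjugate to $l$, and $\sigma(s)=s$ for $s\in T_{>0}$ near $t$.

Fix reduced words of $w_1,w_2$. Let $u^+(\varepsilon)$ and $u^-(\varepsilon)$ be the corresponding products of the $x_i(\varepsilon)$ and of the $y_i(\varepsilon)$. By the implicit function theorem at $(\varepsilon,s)=(0,t)$, the equation
$$\sigma\big(\pi_0(u^+(\varepsilon)\,s\,u^-(\varepsilon))\big)=t$$
has a solution $s\in T_{>0}$ for each small $\varepsilon>0$. This gives a point of $\tau^{-1}(t)$. ∎

## 6. Jordan decomposition

Suppose that $g_s$ is conjugate into $T_{>0}$. Let $P_g$ be the parabolic subgroup whose Lie algebra is the sum of the eigenspaces of $\operatorname{Ad}(g_s)$ with eigenvalue at least $1$. It has Levi factor $H=Z_G(g_s)$.

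For a simple $G$-module $V$, let $V(g)$ be the generalized eigenspace of $g$ for its largest eigenvalue. This is the simple $H$-module $V^{U_{P_g}}$. For a pinned simply laced group, the subscript $\ge0$ on a simple module denotes the cone spanned by its canonical basis. The cone depends on the choice of a highest weight vector.

**Theorem 6.1.** *For $g\in G_{\ge0}$, the group $H$ has a real pinning with the following properties.*

1. *Both $g_s$ and $g_u$ lie in $H_{\ge0}$.*
2. *The totally nonnegative Borel subgroups of $H$ are the groups $B\cap H$ with $B\in\mathcal B_{\ge0}$ and $B\subseteq P_g$.*
3. *If $G$ is simply laced, then $V(g)_{\ge0}\subseteq V(g)\cap V_{\ge0}$ for every $V$ and a suitable highest weight vector of $V(g)$.*

The conjecture [HL, Conjecture 3.1] asks for (1), together with equality in (3).

### 6.1. The position of $P_g$

Keep the notation of §3.2, with $t=\tau(g)$. Let $t^+$ be the dominant $W$-conjugate of $t$. Put $M=\{i\mid\alpha_i(t^+)=1\}$ and $P=P_M^+$.

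**Lemma 6.2.** *There are $v,w\in W^M$ with $\ell(w)=\ell(wv^{-1})+\ell(v)$, and $x\in U^-(wv^{-1})\dot v$, such that $P_g=x\cdot P$.*

*Proof.* Each $W$-conjugate $t'$ of $t$ equals $z(t^+)$ for a unique $z\in W^M$. If $\alpha_i(t')\ne1$, then $s_iz\in W^M$, and $s_iz>z$ exactly when $\alpha_i(t')>1$. Write $t=d(t^+)$ with $d\in W^M$.

*Step 1: the group $P_{g_1}$.* By Proposition 2.1(2), there is $m\in U^-(w_K)$ with $m^{-1}g_0m\in tU_K^+$. Since $U_K^+\subseteq P_t$, we have $P_{g_0}=m\cdot P_t$.

Also $m^{-1}g_1m\in tU^+$, while $g_1m\in U^-T_{>0}U^+(w_1)$. Uniqueness of the Gauss decomposition gives $m^{-1}g_1m\in tU^+(w_1)$.

Apply Proposition 2.1(3) as long as possible. We obtain a factorization $d=a_1v$, with $v\in W^M$ and lengths adding, and an element $p_1\in U^-(a_1)$, such that
$$(mp_1)^{-1}g_1(mp_1)\in t_1U_{J_1}^+.$$
Here $t_1=v(t^+)$ satisfies $\alpha_i(t_1)\ge1$ for $i\in J_1$. The semisimple part of the left side is conjugate to $t_1$ under $U_{J_1}^+\subseteq P_{t_1}$. Hence $P_{g_1}=mp_1\dot v\cdot P$.

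*Step 2: the group $P_{g_2}$.* Repeat Step 1 for $g_2$, using the automorphism that exchanges $x_i$ with $y_i$ and inverts $T$. The first conjugation is now by an element of $U^+(w_K)$ and produces the torus part $w_K(t)$. It replaces $d$ by $w_Kd\in W^M$, with lengths adding because $t\in T(K)$. Each later conjugation increases the length by one. We obtain $w=a_2d\in W^M$, with $a_2\in W_{J_2}$ and lengths adding, and $p'\in U^+(a_2^{-1})$ such that $P_{g_2}=p'\dot w\cdot P$.

We have $x_i(a)\in B^-\dot s_iB^-$ for $a\neq0$, and $B^-\dot s_iB^-\dot zB^+=B^-\dot s_i\dot zB^+$ whenever $s_iz<z$. Thus $p'\dot w\cdot B^+\in\mathcal B_{d,w}$. By Proposition 2.2 it equals $p_2\dot d\cdot B^+$ for some $p_2\in U^-(a_2)$. Therefore $P_{g_2}=p_2\cdot P_t$.

*Step 3: gluing.* Write $p_2=n m'$ with $n\in V_2$ and $m'\in U_K^-$. Contract $V_2$ by a central cocharacter of $L_K$. Then $g_2$ tends to $g_0$, and the characteristic polynomial of its adjoint action stays constant. So $P_{g_2}$ tends to $P_{g_0}$, and $m'\cdot P_t=m\cdot P_t$. Since $U_K^-\cap P_t=\{1\}$, we get $m'=m$. Thus $P_{g_2}=n\cdot P_{g_0}$.

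By (5.1), $P_g=\nu_1\nu_2\cdot P_{g_0}$ and $P_{g_a}=\nu_a\cdot P_{g_0}$. As $\nu_1$ commutes with $n$,
$$P_g=\nu_1\cdot P_{g_2}=n\nu_1\cdot P_{g_0}=n\cdot P_{g_1}=p_2p_1\dot v\cdot P.$$
Finally $w=a_2a_1v$ with lengths adding, so $x=p_2p_1\dot v$ has the required form. ∎

### 6.2. Flags in $P_g$

Identify the flag variety of $L_M$ with $P/B^+$, and let $\mathcal B^M_{\ge0}$ be its totally nonnegative part.

**Lemma 6.3.** *For $x$ as in Lemma 6.2, we have $\{B\in\mathcal B_{\ge0}\mid B\subseteq x\cdot P\}=x\cdot\mathcal B^M_{\ge0}$.*

*Proof.* Choose a reduced word $\mathbf w$ with $x\in G_{v,\mathbf w}$. Let $z',z\in W_M$, and let $\mathbf z$ be a reduced word of $z$. Since $v\in W^M$, the recursion for $(vz',\mathbf{wz})$ makes the same choices on the letters of $\mathbf z$ as the recursion for $(z',\mathbf z)$. If $z'\le z$, this gives $G_{vz',\mathbf{wz}}=G_{v,\mathbf w}G_{z',\mathbf z}$. Proposition 2.2 now yields the inclusion $\supseteq$.

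Conversely, a totally nonnegative $B\subseteq x\cdot P$ lies in $\mathcal B_{vz',wz}$ for some $z',z\in W_M$. Split its parametrization after $\mathbf w$. This gives $B=\gamma\gamma'\cdot B^+$, with $\gamma'\in L_M$ and $\gamma\in G_{vz'',\mathbf w}$ for some $z''\in W_M$. Then $\gamma P=xP$. The Schubert cell of $w\in W^M$ maps injectively to $G/P$, so $\gamma B^+=xB^+$. Hence $z''=1$, $\gamma=x$ and $\gamma'\in G_{z',\mathbf z}$. ∎

**Lemma 6.4.** *A unipotent element $l\in G(\mathbb R)$ with $l\cdot\mathcal B_{\ge0}\subseteq\mathcal B_{\ge0}$ lies in $G_{\ge0}$.*

*Proof.* We may assume that $G$ is semisimple and simply connected. In a fundamental representation, let $C$ be the closure of $\mathbb R_{>0}U^-(w_I)\xi$ with $0$ removed. It is connected and stable under $y_i(a)$ for $a>0$. It contains every $\dot w\xi$: if $s_iw>w$, then $\dot s_i\dot w\xi$ is the leading coefficient of the polynomial $a\mapsto y_i(a)\dot w\xi$.

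By Proposition 2.3, each $\phi_w$ is nonnegative on $C$. By the Bruhat decomposition, $\phi=\sum_w\phi_w$ is positive on $C$.

The nonzero real vectors lying over $\mathcal B_{\ge0}$ form $C\sqcup(-C)$. So $lC\subseteq C$ or $lC\subseteq-C$. In the second case $\phi(l^n\xi)$ would alternate in sign, although it is a polynomial in $n$. Thus $l\dot w'\xi\in C$ for all $w'$, and Proposition 2.3 applies. ∎

*Proof of Theorem 6.1.* The groups $x\cdot L_M$ and $H$ are real Levi factors of $P_g$. Choose $\tilde x\in xU_P(\mathbb R)$ with $\tilde x\cdot L_M=H$, and transport the pinning of $L_M$ by $\tilde x$. Then (2) is Lemma 6.3.

The element $\tilde x^{-1}g_s\tilde x$ is a dominant conjugate of $t$ in $T$, so it equals $t^+$. Thus $g_s\in H_{\ge0}$. Next, $g$ maps $\mathcal B_{\ge0}$ into itself and normalizes $P_g$, while $g_s$ is central in $H$. By (2), $g_u$ maps the totally nonnegative flag variety of $H$ into itself. Lemma 6.4, applied to $H$, completes the proof of (1).

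For (3), the canonical basis of the $L_M$-module $V^{U_P}$ is part of that of $V$, and we take $V(g)_{\ge0}=x(V^{U_P})_{\ge0}$. The operators $f_i$, and hence the cells $U^-(a)$, preserve $V_{\ge0}$ [L94, §3]. It remains to see that $\dot v$ sends $(V^{U_P})_{\ge0}$ into $V_{\ge0}$.

If $z<s_iz$ both lie in $W^M$, then $z^{-1}\alpha_i$ is a root of $U_P$. So $e_i$ kills $\dot zV^{U_P}$, and $\dot s_i$ acts on each weight vector of this space as a divided power of $f_i$. Induction on $\ell(v)$ finishes the proof. ∎

**Example 6.5.** Equality in (3) can fail for every pinning of $H$. Take $G=GL_4$, $V=\mathbb C^4$ with standard basis $b_1,\dots,b_4$, and
$$g=\begin{pmatrix}1&1&0&0\\0&2&1&0\\0&0&2&1\\0&0&0&2\end{pmatrix}\in G_{\ge0}.$$
The row vector $(1,-1,1,-1)$ is fixed by $g$, so $V(g)$ is its kernel. The cone $V(g)\cap\mathbb R^4_{\ge0}$ has four extremal rays, spanned by the vectors $b_i+b_j$ with $i$ odd and $j$ even. A cone spanned by a basis of $V(g)$ has only three. So [HL, Conjecture 3.1(2)] is false as stated.

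## 7. Positive characteristic

Now let $G$ be connected reductive over an algebraically closed field of characteristic $p>0$. The classes $\mathcal C_{(J_1,J_2)}$ are defined by Lemma 2.4.

**Theorem 7.1.** *Suppose that $p=2$ and the Dynkin diagram contains $B_2$ or $D_6$, or that $p=3$ and it contains $G_2$. Then some $\mathcal C_{(J_1,J_2)}$ differs from $\mathcal C_J$ for every $J\subseteq I$. In all other cases, $\mathcal C_{(J_1,J_2)}=\mathcal C_J$ for all disjoint $J_1,J_2$ and every optimal $J$.*

Both assertions are unaffected by central isogenies, and we may assume that $G$ is almost simple.

### 7.1. The cases where the formula holds

We use the known centralizer dimensions [LS, Theorem 3.1 and Tables 22.1.1–22.1.5] in the following form.

> Suppose that $G$ has type $A_n$ or $E_6$; or type $G_2$ with $p\ne3$; or any other type with $p\ne2$. Then $\dim\mathcal C_J$ is the same as over $\mathbb C$, except possibly for $J$ of type $A_7$ in $E_8$ with $p=3$.

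The element $\prod_{J_1}x_i(1)\prod_{J_2}y_j(1)$ and its centralizer scheme are defined over $\mathbb Z$. Let $J$ be optimal. Semicontinuity of fibre dimension along the identity section, together with Theorem 3.2, gives
$$\dim\mathcal C_{(J_1,J_2)}\le\dim\mathcal C^{\mathbb C}_{(J_1,J_2)}=\dim\mathcal C_J^{\mathbb C}.$$
Whenever $\dim\mathcal C_J^{\mathbb C}=\dim\mathcal C_J$, the inclusion (3.1) forces $\mathcal C_{(J_1,J_2)}=\mathcal C_J$. Two cases remain.

*Type $E_8$, with $J$ of type $A_7$.* Here $J=I\setminus\{2\}$. Up to exchanging signs, the only nontrivial case is $J_1=J$ and $J_2=\{2\}$. We use the first local move of [CX, Lemma 7.1]. The root subgroup of $-\alpha_2-\alpha_4$ centralizes $y_2(1)$ and each $x_i(1)$ with $i\in J\setminus\{4\}$. It conjugates $x_4(1)$ to $x_4(1)y_2(a)$, with $a$ arbitrary. Taking $a=-1$ removes the factor $y_2(1)$.

*Types $D_4$ and $D_5$, with $p=2$.* We may replace $G$ by a Levi subgroup $L$ of $E_6$. By the case of $E_6$, the two $L$-classes lie in one $E_6$-class $\mathcal C$. The set $\mathcal C\cap L$ is the fixed locus of the torus $Z(L)^\circ$ on $\mathcal C$, so each $L$-class in it is closed in $\mathcal C\cap L$ [Ri, Theorem A]. Hence (3.1), applied to $L$, shows that the two classes coincide.

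### 7.2. Counterexamples

The minimal Levi subgroups containing a unipotent element $u$ are the centralizers of the maximal tori of $Z_G(u)$. They are therefore conjugate under $Z_G(u)$. A Levi subgroup in which $u$ is regular is one of them. Thus an element of a Levi subgroup $L$ is regular in some Levi subgroup of $G$ if and only if it is regular in some Levi subgroup of $L$. So it suffices to treat $B_2$, $G_2$ and $D_6$ themselves.

*Type $B_2$ with $p=2$, and type $G_2$ with $p=3$.* Let $\mathcal C=\mathcal C_{(\{1\},\{2\})}$. The classes $\mathcal C_{\{1\}}$ and $\mathcal C_{\{2\}}$ are distinct, since their minimal Levi subgroups are not conjugate. The special isogeny exchanges them, so they have the same dimension. Both lie in $\overline{\mathcal C}$ by (3.1). Hence $\mathcal C$ is neither of them, and it is not trivial. It is also not regular, because $x_1(1)y_2(1)$ lies in the distinct Borel subgroups $\dot s_2\cdot B^+$ and $\dot s_1\cdot B^-$.

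*Type $D_6$ with $p=2$.* Let $G=SO_{12}$, and let $\beta$ be the bilinear form on its natural module. Take $J_1=\{1,2,3\}$ and $J_2=\{4,5,6\}$. Suppose that $\mathcal C_{(J_1,J_2)}=\mathcal C_J$, and let $u$ be regular unipotent in
$$L_J=\prod_i GL_{a_i}\times SO_{2m},\qquad\sum a_i+m=6,\quad m\ne1.$$
The Jordan blocks of $u$ have sizes $a_i,a_i$ for each $i$, together with $2m-2,2$ if $m\ge2$.

The element $u$ is conjugate to a product of two commuting unipotent elements from groups of type $A_3$. Hence $(u-1)^4=0$. By (3.1), the closure of its class contains $\mathcal C_{J_1}$, so $(u-1)^3$ has rank at least $2$. Thus $u$ has at least two blocks of size $4$, and some $a_i$ equals $4$.

The natural module is therefore $(E\oplus E^*)\perp E'$. Here $E$ and $E^*$ are $u$-stable totally singular spaces of dimension $4$, and $(u-1)^2E'=0$. The adjoint of $(u-1)^3$ is $(u^{-1}-1)^3=-(u-1)^3$. It follows that
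$$\beta\big((u-1)^3b,\,b\big)=0\quad\text{for every vector }b.$$
This condition on $u$ is closed and invariant under conjugation. By (3.1) it holds on $\mathcal C_{J_2}$. But an element $u'\in\mathcal C_{J_2}$ has Jordan type $(4,2,1^6)$. So $\beta((u'-1)^3\,\cdot\,,\cdot\,)$ would be an alternating form of rank one, which is impossible. This completes the proof of Theorem 7.1. ∎
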